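\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb X}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\tP}{\tilde{\mathbb P}}
\newcommand{\tE}{\tilde{\mathbb E}}
\newcommand{\bP}{\mathbf P}
\newcommand{\tbP}{\tilde{\mathbf P}}
\newcommand{\tnu}{\tilde\nu}
\newcommand{\ii}{\mathbf i}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\varepsilon}
\newcommand{\gau}{\mathfrak g}
\newcommand{\ray}{\mathfrak r}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

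\begin{document}

\title[Survival in a finite Markovian environment]{A short proof of the survival asymptotics for critical and subcritical branching processes in a finite Markovian environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a branching process $(Z_n)_{n\geq0}$ whose environment is a finite Markov chain $(X_n)_{n\geq0}$. Grama, Lauvergnat and Le Page found the asymptotics of $\PP_i(Z_n>0,\,X_n=j)$ in the critical case and in the three subcritical cases. We give a short, self-contained proof of their four theorems under the same hypotheses. The theory of Markov walks conditioned to stay positive, on which the original proof rests, is replaced by Wald's identity at an imaginary parameter.
\end{abstract}

\maketitle

\section{Introduction}

Branching processes in a random environment go back to Smith and Wilkinson \cite{SW} and Athreya and Karlin \cite{AK}. When such a process $(Z_n)_{n\geq0}$ dies out, a basic question is how fast $\PP(Z_n>0)$ tends to zero. For i.i.d.\ environments there are four main regimes. The critical one was treated by Kozlov \cite{Ko} and Geiger and Kersting \cite{GK}, and the subcritical ones by D'Souza and Hambly \cite{DH}, Guivarc'h and Liu \cite{GL} and Geiger, Kersting and Vatutin \cite{GKV}, among others.

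For Markovian environments, Le Page and Ye \cite{LY} studied the critical case under hypotheses different from those used here. Grama, Lauvergnat and Le Page \cite{GLL} settled all four regimes when the environment $(X_n)_{n\geq0}$ is a finite Markov chain. Let $\e^{S_n}$ be the mean of $Z_n$ given the environment, and let $k(\lambda)=\lim_n(\E_i\e^{\lambda S_n})^{1/n}$. They proved that, up to a positive factor depending on $i$ and $j$, the probability $\PP_i(Z_n>0,\,X_n=j)$ is equivalent to
\begin{itemize}
\item $n^{-1/2}$ in the critical case $k'(0)=0$;
\item $k(1)^n$ in the strongly subcritical case $k'(1)<0$;
\item $k(1)^nn^{-1/2}$ in the intermediate subcritical case $k'(1)=0$;
\item $k(\lambda)^nn^{-3/2}$, where $k'(\lambda)=0$, in the weakly subcritical case $k'(0)<0<k'(1)$.
\end{itemize}
Their proof is the only one we know. It takes from two long papers \cite{GLL1,GLL2} a harmonic function and the integral and local limit theorems for Markov walks conditioned to stay positive. These are then carried over to the branching process through Doob transforms and a separate chain of approximations for each case with a polynomial factor.

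The proof below uses no result of \cite{GLL,GLL1,GLL2} and quotes no conditioned limit theorem. It needs only textbook facts on finite matrices, martingales and Fourier transforms. Even the ordinary local limit theorem is proved in the text.

Here is the idea. The probability $q_n$ of survival given the environment decreases in $n$ and depends only on the past, so it is the conditional tail of a randomized stopping time $T$. We work with $T$ itself and do not approximate it by an exit time. The bound $q_n\leq\e^{S_n}$ keeps the stopped walk bounded in $L^1$ when it is centred. Wald's identity at a parameter of order $\ii/\sqrt n$ then gives $\PP_i(T>n)=O(n^{-1/2})$, and its imaginary part gives the sine transform of the limit law of $S_n/\sqrt n$ on $\{T>n\}$. This is Proposition \ref{key}, which holds for a whole class of decreasing weights. The critical and intermediate cases are two instances of it. In the weakly subcritical case we linearize the generating functions on a short middle block of generations. The proposition handles the two outer blocks, the ordinary local limit theorem handles the middle one, and each block contributes a factor $n^{-1/2}$.

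Several ingredients are borrowed. Lemma \ref{agresti} is a form of the estimate of Agresti \cite{Ag} and Geiger and Kersting \cite{GK}. The change of measure and the time reversal are used as in \cite{GKV,GLL}, and the short argument for the strongly subcritical case is essentially that of \cite{GLL}. The link between the tail of a stopping time and the mean of the stopped martingale is known from Tauberian arguments; see Novikov \cite{No}. Taking imaginary parts is a Fourier version of the reflection principle. For reflection arguments with non-symmetric i.i.d.\ steps, see Denisov, Tarasov and Wachtel \cite{DTW} and \cite[Section 3]{DW2}. Splitting time into blocks, reversing the last one and applying the local limit theorem on a short block is the method of Denisov and Wachtel \cite{DW}, also used in \cite{GLL2}. What we add is Proposition \ref{key} with its proof, and the observation that it applies directly to the functionals of the branching process.

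The paper is organized in three parts.
\begin{itemize}
\item Section \ref{sec-res}: the model, the hypotheses and the four theorems.
\item Section \ref{sec-prel}: the tools, ending with Proposition \ref{key}.
\item Sections \ref{sec-crit}--\ref{sec-weak}: the proofs of the theorems, one case per section.
\end{itemize}

Throughout, $c$ is a positive constant whose value may vary from line to line, $\E(Y;B)$ means $\E(Y\mathbf 1_B)$, and $\ii^2=-1$. The Gaussian and Rayleigh densities are
\[
\gau(x)=(2\pi)^{-1/2}\e^{-x^2/2},\qquad \ray(x)=x\e^{-x^2/2}\mathbf 1_{\{x>0\}}.
\]

\section{Notation and main results}\label{sec-res}

Let $(X_n)_{n\geq0}$ be a Markov chain on a finite set $\X$ with transition matrix $\bP$. We write $\PP_i$ and $\E_i$ when $X_0=i$.

\begin{condition}\label{C1}
Some power of $\bP$ has only positive entries.
\end{condition}

The chain then has a unique invariant probability $\nu$, and $\bP^n(i,j)\to\nu(j)>0$. Each $i\in\X$ carries an offspring law with generating function $f_i$. We start from $Z_0=1$. Given the environment, the individuals of generation $n-1$ reproduce independently according to $f_{X_n}$, and $Z_n$ is the number of their children.

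\begin{condition}\label{C2}
For every $i\in\X$ we have $f_i'(1)>0$ and $f_i''(1)<\infty$.
\end{condition}

Put $\rho(i)=\ln f_i'(1)$. The associated Markov walk is $S_n=\rho(X_1)+\dots+\rho(X_n)$, with $S_0=0$. A \emph{cycle} is a sequence $x_0,\dots,x_n=x_0$, $n\geq1$, with $\bP(x_{l-1},x_l)>0$ for $1\leq l\leq n$. The last hypothesis says that the walk is non-lattice.

\begin{condition}\label{C3}
For every $(\theta,a)\in\R^2$, some cycle satisfies $\sum_{l=1}^n\rho(x_l)-n\theta\notin a\mathbb Z$.
\end{condition}

For $\lambda\in\R$, let $k(\lambda)$ be the Perron eigenvalue of the matrix $\bP_\lambda(i,j)=\bP(i,j)\e^{\lambda\rho(j)}$. Let $v_\lambda$ be its positive right eigenvector, normalized by $\nu(v_\lambda)=1$. Since $\bP_\lambda^n(i,j)=\E_i(\e^{\lambda S_n};X_n=j)$, this is the function $k$ of the introduction.

The following statements are Theorems 2.1--2.4 of \cite{GLL}. All equivalences are for $n\to\infty$.

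\begin{theorem}[Critical case]\label{Tcrit}
Under Conditions \ref{C1}--\ref{C3}, if $k'(0)=0$, there is $u:\X\to(0,\infty)$ such that, for all $i,j\in\X$,
\[
\PP_i(Z_n>0,\,X_n=j)\sim\frac{\nu(j)u(i)}{\sqrt n}.
\]
\end{theorem}

\begin{theorem}[Strongly subcritical case]\label{Tstrong}
Under Conditions \ref{C1}--\ref{C3}, if $k'(0)<0$ and $k'(1)<0$, there is $u:\X\to(0,\infty)$ such that, for all $i,j\in\X$,
\[
\PP_i(Z_n>0,\,X_n=j)\sim k(1)^nv_1(i)u(j).
\]
\end{theorem}

\begin{theorem}[Intermediate subcritical case]\label{Tinter}
Under Conditions \ref{C1}--\ref{C3}, if $k'(0)<0$ and $k'(1)=0$, there is $u:\X\to(0,\infty)$ such that, for all $i,j\in\X$,
\[
\PP_i(Z_n>0,\,X_n=j)\sim k(1)^n\frac{v_1(i)u(j)}{\sqrt n}.
\]
\end{theorem}

\begin{theorem}[Weakly subcritical case]\label{Tweak}
Under Conditions \ref{C1}--\ref{C3}, if $k'(0)<0<k'(1)$, then $k'$ has a unique zero $\lambda\in(0,1)$, and there is $u:\X^2\to(0,\infty)$ such that, for all $i,j\in\X$,
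\[
\PP_i(Z_n>0,\,X_n=j)\sim k(\lambda)^n\frac{u(i,j)}{n^{3/2}}.
\]
\end{theorem}

The proofs give slightly more. The first three theorems need Condition \ref{C3} only for $a=0$, so they cover non-degenerate lattice walks. In the fourth, $u(i,j)$ is a function of $i$ times a function of $j$; see \eqref{uweak}.

\section{Preliminary results on Markov walks}\label{sec-prel}

To treat the associated walk and its time reversal together, we let the steps depend on transitions. By a \emph{Markov walk} we mean a sum $S_n=\sum_{l=1}^nr(X_{l-1},X_l)$ over a finite chain satisfying Conditions \ref{C1} and \ref{C3}, with $r(x_{l-1},x_l)$ in place of $\rho(x_l)$. Its \emph{drift} is $\E_\nu S_1$, and it is \emph{centred} if the drift is zero.

Put $\Sigma_n=\sum_{l=0}^n\e^{-S_l}$. A sequence $(W_n)_{n\geq1}$ is \emph{admissible} for the walk if it is non-increasing, $W_n$ is a function of $X_0,\dots,X_n$, and for some constants $c,\beta>0$,
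\begin{equation}\label{adm}
\frac1{c\,\Sigma_n}\leq W_n\leq c\,\e^{\beta S_n},\qquad n\geq1.
\end{equation}
This is a property of paths, so it survives a change of measure. As $\Sigma_n\geq1$, it passes from $(W_n)$ to $(W_n^\alpha)$ for $0<\alpha\leq1$.

\subsection{From the branching process to the associated walk}

For $y\geq0$ and $0\leq p<n$ set
\[
h_i(y)=1-f_i\bigl(1-\min(y,1)\bigr),\qquad h_{p,n}=h_{X_{p+1}}\circ\dots\circ h_{X_n},\qquad q_n=h_{0,n}(1).
\]
The functions $h_i$ and $h_{p,n}$ take values in $[0,1]$. They are concave, non-decreasing, constant on $[1,\infty)$, and vanish only at $0$. Given the environment, $Z_n$ has generating function $f_{X_1}\circ\dots\circ f_{X_n}$. Hence
\begin{equation}\label{start}
\PP_i(Z_n>0,\,X_n=j)=\E_i(q_n;X_n=j).
\end{equation}

\begin{lemma}\label{agresti}
There is a constant $\eta\geq1$ such that, for $y>0$ and $0\leq p<n$,
\begin{equation}\label{ag}
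0\leq\frac1{h_{p,n}(y)}-\frac{\e^{S_p-S_n}}y\leq\eta\sum_{l=p}^{n-1}\e^{S_p-S_l}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to iterate the one-step bound
\begin{equation}\label{onestep}
0\leq\frac1{h_i(y)}-\frac{\e^{-\rho(i)}}y\leq\eta.
\end{equation}
The middle term is non-negative by concavity. It is continuous on $(0,\infty)$ and bounded on $[1,\infty)$. It is bounded near $0$ because $h_i(y)=\e^{\rho(i)}y+O(y^2)$ by Condition \ref{C2}.
\end{proof}

\begin{lemma}\label{weights}
The sequence $(q_n)$ is admissible for the associated walk. For each $\lambda\in(0,1)$, so is
\[
A_n=\int_\R\e^{-\lambda x}h_{0,n}(\e^{x-S_n})\dd x.
\]
\end{lemma}

\begin{proof}
The sequences are non-increasing because $h_{X_{n+1}}(1)\leq1$ and $h_{X_{n+1}}(\e^{x-S_{n+1}})\leq\e^{x-S_n}$. By \eqref{ag}, $(\eta\Sigma_n)^{-1}\leq q_n\leq\e^{S_n}$ and
\[
\frac{\mathbf 1_{\{x\geq0\}}}{2\eta\Sigma_n}\leq h_{0,n}(\e^{x-S_n})\leq\min(\e^x,q_n).
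\]
Integrating against $\e^{-\lambda x}$ gives $(c\Sigma_n)^{-1}\leq A_n\leq cq_n^{1-\lambda}\leq c\e^{(1-\lambda)S_n}$.
\end{proof}

\subsection{The change of measure}

For any Markov walk, put $\bP_z(i,j)=\bP(i,j)\e^{zr(i,j)}$, $z\in\mathbb C$, and define $k(\lambda)$ and $v_\lambda$ as before. The Perron eigenvalue is simple and strictly dominant. So it extends analytically to a neighbourhood of each real point, together with its eigenvector and its spectral projector \cite[Chapter II]{Ka}. With $K=\ln k$, the equation $\bP_zv_z=k(z)v_z$ says that
\begin{equation}\label{wald}
\exp\bigl(zS_n+\ln v_z(X_n)-\ln v_z(X_0)-nK(z)\bigr)\quad\text{is a martingale of mean }1.
\end{equation}
For real $z=\lambda$, this martingale is the density up to time $n$ of the law $\tP_i$ of the chain with transition matrix
\[
\tbP_\lambda(i,j)=\frac{\bP_\lambda(i,j)v_\lambda(j)}{k(\lambda)v_\lambda(i)}.
\]
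This matrix is positive at the same entries as $\bP$, so Conditions \ref{C1} and \ref{C3} persist. Let $\tnu_\lambda$ be its invariant probability. For the associated walk, \eqref{start} becomes
\begin{equation}\label{tilt}
\PP_i(Z_n>0,\,X_n=j)=k(\lambda)^n\frac{v_\lambda(i)}{v_\lambda(j)}\,\tE_i(\e^{-\lambda S_n}q_n;X_n=j).
\end{equation}

\begin{lemma}\label{convex}
Under $\tP$ the walk has drift $K'(\lambda)$, and $K''(\lambda)>0$. If $K'(0)=0$ and $w_\lambda=\partial_\lambda\ln v_\lambda$, then
\[
M_n=S_n+w_0(X_n)-w_0(X_0)
\]
is a $\PP_i$-martingale with bounded increments, and $\sigma^2:=K''(0)=\lim_n\E_\nu(S_n^2)/n$.
\end{lemma}

\begin{proof}
Let $D=S_1+w_\lambda(X_1)-w_\lambda(X_0)-K'(\lambda)$. Differentiate the mean of \eqref{wald}, for $n=1$, once and twice at $z=\lambda$:
\[
\tE_iD=0,\qquad\tE_i\bigl(D^2+\partial_\lambda w_\lambda(X_1)-\partial_\lambda w_\lambda(X_0)\bigr)=K''(\lambda).
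\]
Averaging over $\tnu_\lambda$ gives $K'(\lambda)=\tE_{\tnu_\lambda}S_1$ and $K''(\lambda)=\tE_{\tnu_\lambda}D^2$. If $K''(\lambda)=0$, then $D$ vanishes on every possible transition. Summing along cycles contradicts Condition \ref{C3} with $\theta=K'(\lambda)$ and $a=0$. If $K'(0)=0$, the same identities at $\lambda=0$ show that $M$ is a martingale with $\E_\nu M_n^2=n\sigma^2$. The last claim follows because $M_n-S_n$ is bounded.
\end{proof}

\subsection{The dual walk}

Consider the associated walk under $\tP$, for a fixed $\lambda$. Let $(X^*_n)$ be the chain with transition probabilities $\tnu_\lambda(j)\tbP_\lambda(j,i)/\tnu_\lambda(i)$ from $i$ to $j$, and let $\tP^*_j$ be its law when $X_0^*=j$. Multiplying along a path gives, for any function $F$,
\begin{equation}\label{dual}
\tE_i\bigl(F(X_0,\dots,X_n);X_n=j\bigr)=\frac{\tnu_\lambda(j)}{\tnu_\lambda(i)}\,\tE^*_j\bigl(F(X^*_n,\dots,X^*_0);X^*_n=i\bigr).
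\end{equation}
Set $S_0^*=0$, $q_0^*=1$ and
\[
S^*_n=-\sum_{l=0}^{n-1}\rho(X^*_l),\qquad q^*_n=\e^{S^*_n}\,h_{X^*_{n-1}}\circ\dots\circ h_{X^*_0}(1).
\]
Under the substitution $X^*_l=X_{n-l}$ these become, for $1\leq p\leq n$,
\begin{equation}\label{dict}
S^*_p=S_{n-p}-S_n,\qquad q^*_p=\e^{S_{n-p}-S_n}h_{n-p,n}(1).
\end{equation}

\begin{lemma}\label{dualwalk}
The process $(S_n^*)$ is a Markov walk with drift $-K'(\lambda)$. When it is centred, it has the same $\sigma^2$ as $(S_n)$ under $\tP$. The sequence $(q_n^*)$ is admissible for $(S_n^*)$, and $q_n^*\leq1$.
\end{lemma}

\begin{proof}
The paths of the dual chain are the reversed paths of the original one, so Conditions \ref{C1} and \ref{C3} hold. By \eqref{dual}, $S_n^*$ and $-S_n$ have the same law in the stationary regime. This gives the drift and the variance. Finally $q_n^*\leq\e^{S_n^*}$, and \eqref{onestep} yields $0\leq1/q^*_{n+1}-1/q^*_n\leq\eta\e^{-S^*_{n+1}}$ for $n\geq0$. So $(q_n^*)$ is non-increasing and $1\leq1/q_n^*\leq\eta\sum_{l=0}^n\e^{-S_l^*}$.
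\end{proof}

\subsection{The ordinary local limit theorem}

Let $(S_n)$ be a centred Markov walk. Separating the dominant eigenvalue from the rest of the spectrum gives, uniformly for small real $t$,
\begin{equation}\label{spec}
\bP^n_{\ii t}(i,j)=\e^{nK(\ii t)}\bigl(\nu(j)+O(t)\bigr)+O(\e^{-n/c}),\qquad K(\ii t)=-\tfrac12\sigma^2t^2+O(t^3).
\end{equation}
In particular, the central limit theorem holds for $S_n/(\sigma\sqrt n)$ under every $\PP_i$.

The next two lemmas are needed only in the weakly subcritical case. The first is classical, and so is its proof; see Stone \cite{St} and Guivarc'h and Hardy \cite{GH}. Fix $\gamma>0$. Let $\mathscr K$ be the set of Lipschitz functions $\phi$ on $\R$ such that $|\phi(x)|$ and $|\phi'(x)|$ are at most $\e^{-\gamma|x|}$ almost everywhere.

\begin{lemma}\label{llt}
As $n\to\infty$, uniformly in $\phi\in\mathscr K$, $y\in\R$ and $i,j\in\X$,
\begin{equation}\label{eqllt}
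\sigma\sqrt n\,\E_i\bigl(\phi(y+S_n);X_n=j\bigr)-\nu(j)\,\gau\Bigl(\frac y{\sigma\sqrt n}\Bigr)\int_\R\phi\longrightarrow0.
\end{equation}
\end{lemma}

\begin{proof}
For real $t\neq0$ the spectral radius of $\bP_{\ii t}$ is less than $1$. Otherwise $\bP_{\ii t}g=\e^{\ii t\theta}g$ for some $g\neq0$ and some real $\theta$. At a state $i$ where $|g|$ is maximal, this forces $\e^{\ii tr(i,j)}g(j)=\e^{\ii t\theta}g(i)$ whenever $\bP(i,j)>0$. By irreducibility the relation spreads to all states. Multiplying it along cycles contradicts Condition \ref{C3} with $a=2\pi/t$. Thus $\bP^n_{\ii t}\to0$ exponentially fast, uniformly on compact subsets of $\R\setminus\{0\}$.

Call $\phi$ band-limited if it is continuous and integrable and $\hat\phi(t)=\int\e^{-\ii tx}\phi(x)\dd x$ has compact support. For such $\phi$, Fourier inversion bounds the modulus of the left side of \eqref{eqllt} by
\[
\frac1{2\pi}\int_\R\Bigl|\hat\phi\Bigl(\frac t{\sigma\sqrt n}\Bigr)\bP^n_{\ii t/(\sigma\sqrt n)}(i,j)-\hat\phi(0)\nu(j)\e^{-t^2/2}\Bigr|\dd t.
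\]
This tends to $0$ by the decay just proved, \eqref{spec} and dominated convergence.

The band-limited function $x^{-2}\sin^2x+(x+1)^{-2}\sin^2(x+1)$ is at least a positive multiple of $(1+x^2)^{-1}$. Therefore
\begin{equation}\label{conc}
\sup_{i,y}\E_i\frac1{1+(y+S_n)^2}\leq\frac c{\sqrt n}.
\end{equation}
So the left side of \eqref{eqllt} is a linear form in $\phi$ which is bounded, uniformly in $n$ and $y$, for the norm $\sup_x(1+x^2)|\phi(x)|$. In this norm $\mathscr K$ is precompact by the Arzel\`a--Ascoli theorem. Moreover, each $\phi\in\mathscr K$ is the limit in this norm, as $b\to\infty$, of the band-limited functions $\phi*b\kappa(b\,\cdot)$, where $\kappa$ is a band-limited Schwartz function of integral $1$. The lemma follows.
\end{proof}

\begin{lemma}\label{bounds}
For all $n\geq2$, $t>0$, $y\in\R$ and $i\in\X$,
\[
\E_i\,\e^{-\gamma|y+S_n|}\leq\frac c{\sqrt n},\qquad\E_i\Bigl(\e^{-\gamma|y+S_n|};\max_{l\leq n}|S_l|>t\Bigr)\leq\frac{c\,n^{3/2}}{t^4}.
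\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{conc}, for all $n\geq1$. For the second, cut the path at time $\lfloor n/2\rfloor$. The joint law of the two halves is dominated by $\sum_x\PP_i\otimes\PP_x$, so we may treat them as independent. In one half the walk moves more than $t/2$ away from its position at the start of that half. This has probability at most $cn^2t^{-4}$, since Burkholder's inequality for $M$ gives $\E_x\max_{l\leq n}S_l^4\leq cn^2$. Integrating over the other half contributes $c/\sqrt n$ by the first bound.
\end{proof}

\subsection{Markov walks with a decreasing weight}

We now prove the main tool.

\begin{proposition}\label{key}
Let $(W_n)$ be admissible for a centred Markov walk, and let $i,j\in\X$. The limit $V(i)=\lim_n\E_i(S_nW_n)$ exists and belongs to $(0,\infty)$. For every bounded continuous function $\phi$,
\begin{equation}\label{key1}
\sqrt n\,\E_i\Bigl(W_n\,\phi\Bigl(\frac{S_n}{\sigma\sqrt n}\Bigr)\Bigr)\longrightarrow\frac{2V(i)}{\sqrt{2\pi}\,\sigma}\int_\R\phi(x)\ray(x)\dd x.
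\end{equation}
Moreover,
\begin{equation}\label{key2}
\sqrt n\,\E_i(W_n;X_n=j)\longrightarrow\frac{2V(i)}{\sqrt{2\pi}\,\sigma}\,\nu(j).
\end{equation}
\end{proposition}

\begin{proof}
Dividing by a constant, we may assume $W_n\leq\min(1,\e^{\beta S_n})$. Let $U$ be uniform on $(0,1)$ and independent of the chain. Put
\[
T=\inf\{n\geq1:W_n\leq U\},\qquad N=\min(T,n).
\]
Then $T$ is a stopping time for the filtration $\sigma(U,X_0,\dots,X_n)$, and the probability of $\{T>n\}$ given the chain is $W_n$. For $l<T$ we have $\beta S_l\geq\ln U$. The steps are bounded, so $M_N\geq-Y$, where $Y=c+\beta^{-1}|\ln U|$ is integrable and does not depend on $n$. Since $\E_iM_N=0$,
\begin{equation}\label{L1}
\E_i|M_N|\leq2\E_iY<\infty.
\end{equation}

\emph{Step 1: Wald's identity.} Fix $t\in\R$. For large $n$, stop the martingale \eqref{wald} at $N$, with $z=\ii t/(\sigma\sqrt n)$. As $\ln v_z=zw_0+O(z^2)$ and $K(z)=\sigma^2z^2/2+O(z^3)$, we get
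\begin{equation}\label{W}
\E_i\exp\Bigl(\frac{\ii tM_N}{\sigma\sqrt n}+\frac{t^2N}{2n}\Bigr)=1+O\Bigl(\frac1n+\frac{\E_iN}{n^{3/2}}\Bigr).
\end{equation}
Take first $t=1$. The error term is $O(n^{-1/2})$. By \eqref{L1}, deleting the imaginary part of the exponent also costs $O(n^{-1/2})$. Hence $\E_i\e^{N/(2n)}\leq1+c/\sqrt n$, and so
\begin{equation}\label{tail}
n\,\PP_i(T>n)\leq\E_iN\leq c\sqrt n.
\end{equation}
In particular $T$ is almost surely finite, and $M_T$ is integrable by \eqref{L1} and Fatou's lemma. Define $V(i)=-\E_iM_T$. Then
\begin{equation}\label{V}
\E_i(M_n;T>n)=-\E_i(M_T;T\leq n)\longrightarrow V(i).
\end{equation}
As $M_n-S_n$ is bounded, $\E_i(S_nW_n)\to V(i)$ as well.

By \eqref{tail}, the error in \eqref{W} is in fact $O(1/n)$. Take the imaginary part of \eqref{W} and multiply by $\sqrt n$:
\[
\e^{t^2/2}\sqrt n\,\E_i\Bigl(\sin\frac{tM_n}{\sigma\sqrt n};T>n\Bigr)=-\E_i\Bigl(\e^{t^2T/(2n)}\sqrt n\,\sin\frac{tM_T}{\sigma\sqrt n};T\leq n\Bigr)+o(1).
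\]
The integrand on the right is dominated by a multiple of $|M_T|$, so the right side tends to $tV(i)/\sigma$. On the left, replacing $M_n$ by $S_n$ costs $O(\PP_i(T>n))$. Thus the measures $\mu_n=\sqrt n\,\PP_i\bigl(S_n/(\sigma\sqrt n)\in\cdot\,,\,T>n\bigr)$ satisfy
\begin{equation}\label{sine}
\int\sin(tx)\,\mu_n(\mathrm dx)\longrightarrow\frac{V(i)}\sigma\,t\e^{-t^2/2}=\frac{2V(i)}{\sqrt{2\pi}\,\sigma}\int\sin(tx)\ray(x)\dd x.
\end{equation}

\emph{Step 2: the limit law.} By \eqref{tail} and \eqref{L1}, the $\mu_n$ have bounded masses and bounded first absolute moments. They are therefore relatively compact for weak convergence. Let $\mu$ be a limit point. It gives no mass to $(-\infty,0)$, because
\[
\int\max(-x,0)\,\mu_n(\mathrm dx)\leq\sigma^{-1}\E_i(Y;T>n)\longrightarrow0.
\]
It has no atom at $0$ either. Indeed, the Markov property at $p=\lfloor n/2\rfloor$, \eqref{tail} and the central limit theorem give, for each $\delta>0$,
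\[
\mu_n\bigl((-\delta,\delta)\bigr)\leq\sqrt n\,\PP_i(T>p)\sup_{x\in\X,\,y\in\R}\PP_x\bigl(|y+S_{n-p}|<\delta\sigma\sqrt n\bigr)\leq c\delta+o(1).
\]
A finite measure on $(0,\infty)$ is determined by its sine transform, which is a multiple of the Fourier transform of its odd extension. So \eqref{sine} identifies $\mu$, and \eqref{key1} follows.

\emph{Step 3: the final state.} Fix $l\geq1$. By \eqref{key1} with $\phi=1$, we have $\sqrt n\,\PP_i(n-l<T\leq n)\to0$. Hence
\[
\sqrt n\,\PP_i(T>n,\,X_n=j)=\sqrt n\,\E_i\bigl(\bP^l(X_{n-l},j);T>n-l\bigr)+o(1).
\]
Letting $n\to\infty$ and then $l\to\infty$ proves \eqref{key2}.

\emph{Step 4: positivity.} Let $\tau=\inf\{n:M_n\leq-1\}$. Choose $b\geq1$ so large that the martingale $b+M_{\min(n,\tau)}$ is non-negative. Then $H_n=(b+M_n)\mathbf 1_{\{\tau>n\}}$ is a non-negative supermartingale, and
\[
\E_iH_n=b-\E_i(b+M_\tau;\tau\leq n)\geq1.
\]
The process $\zeta_l=\e^{-S_l/2}v_{-1/2}(X_l)$ is bounded up to time $\tau$. The conditional mean of $\zeta_{l+1}$ given the past is $k(-1/2)\zeta_l$. Therefore
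\[
\bigl(k(-1/2)-1\bigr)\sum_{l<n}\E_i(\zeta_l;\tau>l)=\E_i\bigl(\zeta_{\min(n,\tau)}-\zeta_0\bigr)\leq c.
\]
Here $k(-1/2)>1$, since $K$ is strictly convex and $K(0)=K'(0)=0$. As $H_l\e^{-S_l}\leq c\,\zeta_l\mathbf 1_{\{\tau>l\}}$, we obtain
\[
\E_i(H_n\Sigma_n)\leq\sum_{l\leq n}\E_i(H_l\e^{-S_l})\leq c.
\]
The Cauchy--Schwarz inequality and the lower bound in \eqref{adm} now give
\[
1\leq\E_i(H_n/W_n)\,\E_i(H_nW_n)\leq c\,\E_i(H_n;T>n)\leq c\,\E_i(b+M_n+Y;T>n).
\]
By \eqref{V}, the last expectation tends to $V(i)$. Hence $V(i)>0$.
\end{proof}

\section{Proof in the critical case}\label{sec-crit}

\begin{proof}[Proof of Theorem \ref{Tcrit}]
The associated walk is centred by Lemma \ref{convex}, and $(q_n)$ is admissible by Lemma \ref{weights}. So \eqref{start} and \eqref{key2} give the theorem, with
\[
u(i)=\frac2{\sqrt{2\pi}\,\sigma}\lim_{n\to\infty}\E_i(S_n;Z_n>0)>0.\qedhere
\]
\end{proof}

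For the same weight, \eqref{key1} recovers the Rayleigh limit of $S_n/(\sigma\sqrt n)$ given $Z_n>0$, which was obtained in \cite{GLL3}.

\section{Proof in the strongly subcritical case}\label{sec-strong}

Take $\lambda=1$. Combining \eqref{tilt}, \eqref{dual} and \eqref{dict} with $p=n$, we find
\begin{equation}\label{one}
\PP_i(Z_n>0,\,X_n=j)=k(1)^nv_1(i)\,\frac{\tnu_1(j)}{v_1(j)}\,\frac{\tE^*_j(q^*_n;X^*_n=i)}{\tnu_1(i)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Tstrong}]
The dual walk has drift $-K'(1)>0$, so $\sum_l\e^{-S^*_l}<\infty$ almost surely by the law of large numbers. By Lemma \ref{dualwalk}, $q^*_n$ decreases to a limit $q^*_\infty>0$. For $n\geq l$,
\[
\bigl|\tE^*_j(q^*_n;X^*_n=i)-\tE^*_j(q^*_l;X^*_n=i)\bigr|\leq\tE^*_j(q^*_l-q^*_\infty).
\]
By the Markov property, $\tE^*_j(q^*_l;X^*_n=i)\to\tnu_1(i)\tE^*_jq^*_l$ as $n\to\infty$. Letting $l\to\infty$, we see that the last fraction in \eqref{one} tends to $\tE^*_jq^*_\infty$. The theorem holds with $u(j)=\tnu_1(j)\tE^*_j(q^*_\infty)/v_1(j)>0$.
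\end{proof}

\section{Proof in the intermediate subcritical case}\label{sec-inter}

\begin{proof}[Proof of Theorem \ref{Tinter}]
Take $\lambda=1$ again. By Lemma \ref{dualwalk}, the dual walk is now centred and $(q^*_n)$ is admissible for it. Applying \eqref{key2} to the last fraction in \eqref{one} gives the theorem, with
\[
u(j)=\frac{2\,\tnu_1(j)}{\sqrt{2\pi}\,\sigma\,v_1(j)}\lim_{n\to\infty}\tE^*_j(S^*_nq^*_n)>0,
\]
where $\sigma^2$ is the variance of the dual walk.
\end{proof}

\section{Proof in the weakly subcritical case}\label{sec-weak}

Since $K'(0)<0<K'(1)$ and $K''>0$, the function $k'$ has a unique zero $\lambda$, and $\lambda\in(0,1)$. We change the measure with this $\lambda$. The associated walk and its dual are then centred, with a common variance $\sigma^2$. Put $\gamma=\frac12\min(\lambda,1-\lambda)$. By Lemmas \ref{weights} and \ref{dualwalk}, Proposition \ref{key} applies to $A_n$ and $q_n^\gamma$ under $\tP$, and to $(q_n^*)^\lambda$ and $(q_n^*)^\gamma$ under $\tP^*$. In particular, the limits
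\[
V(i)=\lim_{n\to\infty}\tE_i(S_nA_n),\qquad V^*(j)=\lim_{n\to\infty}\tE^*_j\bigl(S^*_n(q^*_n)^\lambda\bigr)
\]
are finite and positive.

Fix $\ee\in(0,1/2)$; the constants $c$ below do not depend on it. For large $n$, cut $[0,n]$ into three blocks of lengths $p$, $m$, $p$, where
\[
p=\lfloor(1-\ee)n/2\rfloor,\qquad m=n-2p\sim\ee n.
\]
Read the last block backwards, $X^*_l=X_{n-l}$, so that \eqref{dict} holds. In the middle block write $X'_l=X_{p+l}$ and $S'_l=S_{p+l}-S_p$. Thus
\[
S_n=S_p-S^*_p+S'_m.
\]
Apply the Markov property, and \eqref{dual} on the last block. For any function $F$ of the three blocks, this gives
\begin{equation}\label{three}
\tE_i(F;X_n=j)=\tnu_\lambda(j)\,\tE_{i,j}\biggl(\frac{\tE'_{X_p}(F;X'_m=X^*_p)}{\tnu_\lambda(X^*_p)}\biggr).
\end{equation}
Under $\tE_{i,j}$ the two outer blocks are independent, with laws $\tP_i$ and $\tP^*_j$. The inner expectation keeps them fixed and integrates over the middle block, which has law $\tP_{X_p}$.

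Replace the middle map in $q_n=h_{0,p}\circ h_{p,n-p}\circ h_{n-p,n}(1)$ by its linear part $y\mapsto\e^{S'_m}y$. By \eqref{dict}, this turns $\e^{-\lambda S_n}q_n$ into $\Psi(S_n)$, where
\[
\Psi(x)=\e^{-\lambda x}h_{0,p}\bigl(\e^{x-S_p}q^*_p\bigr).
\]
The function $\Psi$ depends only on the outer blocks. So does $R=(q_pq^*_p)^\gamma\leq1$, and \eqref{key1} gives $\tE_{i,j}R\leq c/n$.

\begin{lemma}\label{psi}
We have $\int_\R\Psi=A_p(q^*_p)^\lambda$ and $\Psi/R\in\mathscr K$. Moreover, with $\Delta=\eta\sum_{l=p}^{n-p-1}\e^{S_n-S_l}$,
\begin{equation}\label{err}
0\leq\Psi(S_n)-\e^{-\lambda S_n}q_n\leq R\,\e^{-\gamma|S_n|}\min(1,\Delta).
\end{equation}
\end{lemma}

\begin{proof}
The integral is computed by shifting $x$ by $\ln q_p^*$. For $\alpha\in[\gamma,1-\gamma]$,
\[
h_{0,p}(\e^{x-S_p}q^*_p)\leq\min(\e^xq^*_p,q_p)\leq(\e^xq^*_p)^\alpha q_p^{1-\alpha}\leq R\,\e^{\alpha x}.
\]
The choices $\alpha=\lambda\pm\gamma$ give $\Psi(x)\leq R\e^{-\gamma|x|}$. By concavity, $\Psi$ is locally Lipschitz and $0\leq yh_{0,p}'(y)\leq h_{0,p}(y)$. So $|\Psi'|\leq\Psi$ almost everywhere, and $\Psi/R\in\mathscr K$.

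Next let $y=h_{n-p,n}(1)$ and $\bar y=\e^{S'_m}y=\e^{S_n-S_p}q^*_p\leq\e^{S_n-S_p}$. Multiplying \eqref{ag} for $h_{p,n-p}$ by $\bar y$ gives $1\leq\bar y/h_{p,n-p}(y)\leq1+\Delta$. Since $h_{0,p}$ is non-decreasing, concave and zero at $0$, it follows that
\[
q_n\leq h_{0,p}(\bar y)\leq(1+\Delta)q_n.
\]
But $h_{0,p}(\bar y)=\e^{\lambda S_n}\Psi(S_n)$. Hence the difference in \eqref{err} lies between $0$ and $\Psi(S_n)\min(1,\Delta)$.
\end{proof}

\begin{lemma}\label{mainterm}
For all $i,j\in\X$,
\[
\lim_{\ee\to0}\lim_{n\to\infty}n^{3/2}\,\tE_i\bigl(\Psi(S_n);X_n=j\bigr)=\frac{2V(i)V^*(j)\tnu_\lambda(j)}{\sqrt{2\pi}\,\sigma^3}.
\]
\end{lemma}

\begin{proof}
Use \eqref{three}, and apply Lemma \ref{llt} to the inner expectation with $\phi=\Psi/R$ and $y=S_p-S_p^*$:
\[
\sigma\sqrt m\,\tE_i\bigl(\Psi(S_n);X_n=j\bigr)=\tnu_\lambda(j)\,\tE_{i,j}\Bigl(A_p(q^*_p)^\lambda\,\gau\Bigl(\frac{S_p-S^*_p}{\sigma\sqrt m}\Bigr)\Bigr)+o(1)\,\tE_{i,j}R.
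\]
The last term is $o(1/n)$. Let $s=\lim_n\sqrt{m/p}=\sqrt{2\ee/(1-\ee)}$. The outer blocks are independent, so the two weak convergences \eqref{key1}, for $A_p$ and for $(q_p^*)^\lambda$, can be multiplied. The limit in $n$ therefore exists and equals
\[
\Bigl(\frac2{1-\ee}\Bigr)^{3/2}\,\frac{2V(i)V^*(j)\tnu_\lambda(j)}{\pi\sigma^3}\iint\frac1s\,\gau\Bigl(\frac{x-x'}s\Bigr)\ray(x)\ray(x')\dd x\dd x'.
\]
As $\ee\to0$, we have $s\to0$ and the double integral tends to $\int\ray^2=\sqrt\pi/4$.
\end{proof}

\begin{lemma}\label{errorterm}
For all $i,j\in\X$,
\[
\limsup_{n\to\infty}n^{3/2}\,\tE_i\bigl(\Psi(S_n)-\e^{-\lambda S_n}q_n;X_n=j\bigr)\leq c\,\ee^{1/6}.
\]
\end{lemma}

\begin{proof}
Let $\delta=\ee^{1/3}$ and consider the events
\[
B_1=\{S_p\leq2\delta\sqrt n\},\qquad B_2=\Bigl\{\max_{l\leq m}|S'_l|>\delta\sqrt n\Bigr\}.
\]
Outside $B_1\cup B_2$, the walk stays above $\delta\sqrt n$ during the middle block. Since $\min(1,\Delta)\leq\Delta^\gamma$, the right side of \eqref{err} is then at most $(\eta n)^\gamma\e^{-\gamma\delta\sqrt n}=o(n^{-3/2})$.

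On $B_1$, use \eqref{three}, the first bound of Lemma \ref{bounds} and \eqref{key1}. The Rayleigh law gives mass at most $x^2/2$ to $(-\infty,x]$, so
\[
\tE_i\bigl(R\e^{-\gamma|S_n|};B_1,\,X_n=j\bigr)\leq\frac c{\sqrt m}\,\tE_i(q_p^\gamma;B_1)\,\tE^*_j\bigl((q^*_p)^\gamma\bigr)\leq\frac{c\,\ee^{-1/2}\delta^2+o(1)}{n^{3/2}}.
\]
On $B_2$, use \eqref{three} and the second bound of Lemma \ref{bounds}. For large $n$,
\[
\tE_i\bigl(R\e^{-\gamma|S_n|};B_2,\,X_n=j\bigr)\leq\frac{c\,m^{3/2}}{\delta^4n^2}\,\tE_{i,j}R\leq\frac{c\,\ee^{3/2}\delta^{-4}}{n^{3/2}}.
\]
Finally, $\ee^{-1/2}\delta^2=\ee^{3/2}\delta^{-4}=\ee^{1/6}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tweak}]
The quantity $n^{3/2}\tE_i(\e^{-\lambda S_n}q_n;X_n=j)$ does not depend on $\ee$. By the lower bound in \eqref{err} and Lemma \ref{errorterm}, it converges to the limit found in Lemma \ref{mainterm}. In view of \eqref{tilt}, the theorem holds with
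\begin{equation}\label{uweak}
u(i,j)=\frac2{\sqrt{2\pi}\,\sigma^3}\;v_\lambda(i)V(i)\;\frac{\tnu_\lambda(j)V^*(j)}{v_\lambda(j)},
\end{equation}
which is positive.
\end{proof}

\end{document}
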